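\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[toc,page]{appendix}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the failure of the Markov property\\
for stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Friesen, Gerhold and Wiedermann showed that solutions of a large class
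of stochastic Volterra equations with H\"older coefficients are not Markov. Their
proof uses Hilbert space lifts, admissible perturbations of the kernels and Besov
criteria for joint densities. We give a short proof that needs none of these
tools. The Markov property would make the forward curve a function of the present
state, and we exclude this by summing one Gaussian estimate over dyadic time
scales. The hypotheses also become weaker. For example, if drift and noise share a
regularly varying kernel, complete monotonicity can be replaced by the requirement
that the kernel is not an exponential.
\end{abstract}

{\small\noindent\textbf{Keywords:} stochastic Volterra equation; Markov property;
forward curve; frozen coefficients; regular variation.}

\section{Introduction}

\subsection{Literature and Motivation}

In a stochastic Volterra equation (SVE), past increments of drift and noise are
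weighted by kernels. The Volterra square-root process \cite{ALP} of rough
volatility modeling is a well-known example. One expects that a solution $X$
violates the Markov property
\begin{equation}\label{eq:markov}
 \E[f(X_T)\mid\F_t]=\E[f(X_T)\mid X_t],
 \qquad 0\le t<T,\quad f\text{ bounded and Borel}.
\end{equation}
The form of the equation does not prove this. A single real number can encode a
whole trajectory, and one has to show that $X_t$ does not do so.

Friesen, Gerhold and Wiedermann first excluded the stronger, time-homogeneous
Markov property, using moment formulas and a small-time central limit theorem
\cite{FGWhom}. In \cite{FGW} they excluded \eqref{eq:markov} itself. To our
knowledge, theirs is the only earlier proof for general H\"older coefficients.
This note gives a simpler one.

\subsection{Discussion of the results}

Let $(\Omega,\F,(\F_t),\P)$ carry an $m$-dimensional $(\F_t)$-Brownian motion $B$
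and an $\F_0$-measurable curve $g$. By a solution we mean a continuous adapted
$\R^d$-valued process with
\begin{equation}\label{eq:sve}
 X_t=g(t)+\int_0^tK^b(t-s)\,b(s,X_s)\dd s
 +\int_0^tK^\sigma(t-s)\,\sigma(s,X_s)\dd B_s,\qquad t\ge0.
\end{equation}
Uniqueness is not required. We impose the following conditions, in which all
bounds are locally uniform in time.
\begin{enumerate}
\item[(A1)] For $a\in\{b,\sigma\}$, $K^a=\diag(k^a_1,\dots,k^a_d)$. Each $k^a_j$
is $C^1$ on $(0,\infty)$, monotone near $0$, and regularly varying at $0$ with
index $H^a_j-\frac12$, where $H_j^a>0$.
\item[(A2)] The coefficients $b,\sigma$ are Borel and of linear growth in $x$. In
that variable, $\sigma$ is $\chi_\sigma$-H\"older with $\chi_\sigma\in(0,1]$, and
$b_j$ is $\chi_j$-H\"older with $\chi_j\in[0,1]$. The value $\chi_j=0$ imposes no
continuity.
\item[(A3)] There is $\gamma\in(0,\frac12]$, smaller than every $H^a_j$, such that
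$g(0)\in L^2(\Omega)$, $\|g(t)-g(s)\|_{L^2(\Omega)}\lesssim|t-s|^\gamma$, and
\begin{equation}\label{eq:balance}
 H^\sigma_j<H^b_j+\tfrac12+\chi_j\gamma,\qquad j=1,\dots,d.
\end{equation}
\item[(A4)] The times $t$ with $\P[\det(\sigma\sigma^\intercal)(t,X_t)\ne0]>0$ form
a set of positive Lebesgue measure.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $X$ solve \eqref{eq:sve} and assume (A1)--(A4). Suppose that for some index
$i$ one of the following holds:
\begin{enumerate}
\item[(i)] $k^b_i=k^\sigma_i$, and this function is not of the form
$ce^{\lambda t}$;
\item[(ii)] $H^\sigma_i\neq\frac12$.
\end{enumerate}
Then $X$ is not a Markov process with respect to $(\F_t)$.
\end{theorem}

One may take for $(\F_t)$ the filtration generated by $g$, $X$ and $B$. If $g$ is
constant and $H_j^\sigma<H_j^b+\frac12$, any small $\gamma$ satisfies (A3). This
gives the following special case.

\begin{corollary}[scalar kernels]\label{cor:scalar}
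Let $K^a=k^a\,\mathrm{id}$ and $g\equiv x_0\in\R^d$, and assume (A1), (A2) and
(A4). Suppose either that $k^b=k^\sigma$ is not of the form $ce^{\lambda t}$, or
that $H^\sigma\ne\frac12$ and $H^\sigma<H^b+\frac12$. Then $X$ is not Markov with
respect to the filtration generated by $X$ and $B$.
\end{corollary}

The two alternatives contain Theorems 1.1 and 1.2 of \cite{FGW}, respectively; see
Section~\ref{sec:appl}. The first alternative is sharp. For
$k^b=k^\sigma=ce^{\lambda t}$, equation \eqref{eq:sve} is an ordinary It\^o
equation, whose solution is Markov when the coefficients are Lipschitz.

One hypothesis needs comment. In \cite{FGW}, (A4) is stated at a single time
$t_0>0$. Without any regularity in time this cannot suffice: for $b=0$ and
$\sigma(t,x)=\1_{\{t_0\}}(t)\,\mathrm{id}$, the constant process $x_0$ is a Markov
solution. Indeed, the proof of \cite[Theorem 2.2]{FGW} uses that
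$t\mapsto\sigma(t,X_t)$ is H\"older continuous in $L^p(\Omega)$. As soon as this
process is continuous in probability at $t_0$, the single-time condition implies
(A4), because $\{\det\ne0\}$ is open. Thus (A4) covers the setting of that proof,
including all time-homogeneous equations. It also allows coefficients that are
only measurable in time.

\subsection{Frozen coefficients and methodology}

We start, as \cite{FGW} does, by noting that \eqref{eq:markov} makes the forward
curve at time $t$ a function of $X_t$. The authors of \cite{FGW} then combine
infinitely many points of this curve into a variable that has a joint density with
$X_t$. We use one point of the curve and prove no density result.

Freeze the state in the coefficients on $[t-h,t]$. Given $\F_{t-h}$, the state at
time $t$ and the chosen point of the curve then become jointly Gaussian. Let $\xi$
be the normalized residual of the second after regression on the first. Under the
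Markov property, $\xi$ is close to a function of $X_t$ and $\F_{t-h}$. But moving
the freezing time towards $t$ in dyadic steps shows that $\xi$ is almost
uncorrelated with every bounded function of this kind. The sign of the first
function yields a contradiction. Since $\xi$ is normalized, we need no rate of
nondegeneracy for the pair.

Freezing coefficients is the method of Fournier and Printems \cite{FP}. It was
developed further in \cite{DF,Romito} and applied to Volterra processes in
\cite{Friesen,FGW}. Summing approximation errors over scales is familiar from this
literature and from \cite{BC}. Lemma~\ref{lem:gauss} is a weighted variant of the
standard total variation bound between Gaussian laws; see \cite{DMR}, and
\cite{BPP} for its use with Euler schemes. What we add is the use of the residual
$\xi$ as a weight, in place of a joint density.

\subsection{Notation}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\|\cdot\|_{p,h}$ for the norm
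of $L^p(0,h)$, and $e_j$ for the unit vectors of $\R^d$. The symbols $\lesssim$,
$\gtrsim$ and $\asymp$ hide positive constants that do not depend on the small
parameters $h,\delta$ or on the test function $\varphi$.

A function $k$ is regularly varying at $0$ with index $H-\frac12$ if it does not
vanish near $0$ and $k(hu)/k(h)\to u^{H-1/2}$ as $h\downarrow0$, for all $u>0$. This
convergence is locally uniform in $u>0$. Moreover, for $H>0$ and $p\in\{1,2\}$,
\begin{equation}\label{eq:rv}
 |k(h)|=h^{H-1/2+o(1)},\qquad \|k\|_{p,h}\asymp h^{1/p}|k(h)|,
 \qquad h\downarrow0;
\end{equation}
see \cite[Proposition 1.3.6, Theorems 1.5.2 and 1.5.11]{BGT}.

\subsection{Structure of the work}

Section~\ref{sec:prelim} contains two short lemmas, and Section~\ref{sec:proof}
proves Theorem~\ref{thm:main}. Section~\ref{sec:appl} recovers the theorems of
\cite{FGW}. The appendix proves the routine bounds
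\begin{equation}\label{eq:moments}
 \sup_{t\le T}\|X_t\|<\infty,\qquad
 \|X_t-X_s\|\lesssim|t-s|^\gamma\quad(s,t\le T).
\end{equation}

\section{Forward curves and a Gaussian estimate}\label{sec:prelim}

The forward curve of $X$, used for instance in \cite{VZ}, is
\[
 G_t(z)=g(t+z)+\int_0^tK^b(t+z-s)\,b(s,X_s)\dd s
 +\int_0^tK^\sigma(t+z-s)\,\sigma(s,X_s)\dd B_s,\qquad z\ge0.
\]
We denote its coordinates by $G^j_t(z)$. The first lemma is Step~1 in the proof of
\cite[Theorem 4.5]{FGW}, written without a lift.

\begin{lemma}\label{lem:curve}
Let $K^b,K^\sigma$ be locally square-integrable matrix kernels, let $b,\sigma$ have
linear growth, and let $g$ be locally bounded in $L^2(\Omega)$. If $X$ is Markov,
then each $G_t(z)$ is almost surely a Borel function of $X_t$.
\end{lemma}

\begin{proof}
Second moments are locally bounded by Lemma~\ref{lem:moments}. Hence the
stochastic integral over $[t,t+z]$ in \eqref{eq:sve} has conditional mean zero,
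and
\begin{equation}\label{eq:curve}
 G_t(z)=\E\Big[X_{t+z}-\int_t^{t+z}K^b(t+z-s)\,b(s,X_s)\dd s\ \Big|\ \F_t\Big].
\end{equation}
By \eqref{eq:markov} and Fubini's theorem, $\F_t$ may be replaced by $X_t$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $(\xi,U,U')$ be a Gaussian vector in $\R\times\R^d\times\R^d$, not necessarily
centered. Suppose that $\Cov(U)\ge\Lambda^2$ for a positive definite diagonal
matrix $\Lambda$. Then every Borel function $\varphi:\R^d\to[-1,1]$ satisfies
\[
 \big|\E[\xi\,(\varphi(U)-\varphi(U'))]\big|
 \le C_d\,\|\xi\|\,\|\Lambda^{-1}(U-U')\|.
\]
\end{lemma}

\begin{proof}
Apply $y\mapsto\Cov(U)^{-1/2}(y-\E U)$ to both $U$ and $U'$. Since
$|\Cov(U)^{-1/2}y|\le|\Lambda^{-1}y|$, we may assume that $U$ is standard normal
and $\Lambda=\mathrm{id}$. We may also assume $\|\xi\|=1$. Put $\delta=\|U-U'\|$.
The left-hand side is at most $2$, so only $\delta\le\frac14$ needs an argument.

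For $W\in\{U,U'\}$, let $\mu=\E W$, $\Sigma=\Cov(W)$ and $c=\Cov(W,\xi)$. The two
triples $(\mu,\Sigma,c)$ differ by $O(\delta)$, and both lie in the compact convex
set $\{|\mu|\le1,\ \frac12\,\mathrm{id}\le\Sigma\le2\,\mathrm{id},\ |c|\le2\}$.
With $p_{\mu,\Sigma}$ the Gaussian density, linear regression gives
\[
 \E[\xi\varphi(W)]=\int\varphi(y)\,
 \big(\E\xi+c^\intercal\Sigma^{-1}(y-\mu)\big)\,p_{\mu,\Sigma}(y)\dd y .
\]
On the above set, the derivatives of the integrand in $(\mu,\Sigma,c)$ are bounded
by $C_de^{-|y|^2/8}$. The mean value theorem completes the proof.
\end{proof}

\section{Failure of the Markov property}\label{sec:proof}

In this section the hypotheses of Theorem~\ref{thm:main} hold, with $i=1$. Put
$v_j(h)=\|k^\sigma_j\|_{2,h}$. By \eqref{eq:rv} and \eqref{eq:balance}, there is
$\varepsilon\in(0,\chi_\sigma\gamma]$ such that, for small $h$,
\begin{equation}\label{eq:drift}
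 h^{\chi_j\gamma}\|k^b_j\|_{1,h}\lesssim h^\varepsilon v_j(h),
 \qquad j=1,\dots,d.
\end{equation}

\subsection{Choice of the shift}

For $z>0$, the variable $G^1_t(z)-c_hX^1_t$ has the kernels
\[
 \ell^a_h=k^a_1(\cdot+z)-c_hk^a_1,\qquad a\in\{b,\sigma\}.
\]
We choose the number $c_h$ so that $\ell_h^\sigma$ is orthogonal to $k^\sigma_1$ in
$L^2(0,h)$, and we put $v_0(h)=\|\ell^\sigma_h\|_{2,h}$.

\begin{lemma}\label{lem:shift}
There is $z>0$ such that $v_0(h)>0$ for all small $h$, and
$h^{\chi_1\gamma}\|\ell^b_h\|_{1,h}=o(v_0(h))$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Write $k=k^\sigma_1$.

In case (i) we have $\|\ell^b_h\|_{1,h}\le h^{1/2}v_0(h)$, so only positivity is at
issue. If it fails for every $z$, then each $k(\cdot+z)$ is a multiple of $k$ near
$0$. Differentiation gives
\[
 k'(r+z)=k(r+z)\,k'(r)/k(r)\qquad\text{for all small }r>0.
\]
Using one $z$ with $k(z)\ne0$, we see that $k'(r)/k(r)$ has a finite limit
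$\lambda$ as $r\downarrow0$. Then $k'(z)=\lambda k(z)$ for every $z>0$, which (i)
excludes.

In case (ii), take any $z$ with $k(z)\neq0$. Uniformly in $u\in[\frac12,1]$, the
functions $k(z+hu)$ and $k(hu)/k(h)$ converge to $k(z)$ and $u^{H^\sigma_1-1/2}$.
These limits are linearly independent, so
\[
 v_0(h)\gtrsim h^{1/2}\big(1+|c_hk(h)|\big)\asymp h^{1/2}+|c_h|\,v_1(h).
\]
On the other hand, \eqref{eq:drift} gives
$h^{\chi_1\gamma}\|\ell^b_h\|_{1,h}\lesssim h+|c_h|\,h^\varepsilon v_1(h)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $z$ as in Lemma~\ref{lem:shift}. By Lemma~\ref{lem:curve}, it suffices to find
a time $t$ at which $G^1_t(z)$ is not a function of $X_t$.

\medskip\noindent\textit{Step 1. Choice of $t$.}
There are a closed ball $D$, a number $\kappa>0$ and a bounded Borel set
$J\subset(0,\infty)$ of positive measure such that
\begin{equation}\label{eq:elliptic}
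 \sigma\sigma^\intercal(s,\cdot)\ge\kappa\,\mathrm{id}\ \text{ on }D
 \quad\text{and}\quad\P[X_s\in\operatorname{int}D]>0,\qquad s\in J.
\end{equation}
Indeed, $\sigma$ is continuous in $x$. So each time $s>0$ in (A4) satisfies
\eqref{eq:elliptic} for some rational ball and some rational $\kappa$, and there
are only countably many choices.

The functions $q_0=\ell^\sigma_he_1/v_0(h)$ and $q_j=k^\sigma_je_j/v_j(h)$,
$1\le j\le d$, are orthonormal in $L^2((0,h);\R^d)$. Put
\[
 \rho_h(t)=\sum_{j=0}^d\int_0^h|q_j(r)|^2\,\1_{\{t-r\notin J\}}\dd r .
\]
By continuity of translations in $L^1$,
\[
 \int_J\rho_h(t)\dd t\le(d+1)\sup_{0<r\le h}\mathrm{Leb}\big(J\setminus(J+r)\big)
 \longrightarrow0 .
\]
Hence we can fix a density point $t\in J$ of $J$ and a sequence $h\downarrow0$
along which $\rho_h(t)\le\frac12$. (If $\sigma$ is jointly continuous, $J$ can be
taken to be an open interval, and every $t\in J$ will do.)

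For $0\le h<h_0<t$, consider the events
\[
 A_h=\{X_s\in D\text{ for all }s\in[t-h_0,t-h]\}\in\F_{t-h}.
\]
Since $X$ is continuous, $A_h\downarrow A_0$ as $h\downarrow0$, and we can fix
$h_0$ so that $\P[A_0]>0$.

\medskip\noindent\textit{Step 2. Freezing.}
Let $\Pi$ be the nearest-point projection onto $D$. In the formulas for $X_t$ and
$G^1_t(z)$, replace the argument $X_s$ of $b$ and $\sigma$ by
$\Pi X_{s\wedge(t-h)}$ for $s\in[t-h_0,t]$. Call the results $U^h$ and $V^h$, where
$0\le h<h_0$. By locality of stochastic integrals,
\begin{equation}\label{eq:local}
 (U^0,V^0)=(X_t,G^1_t(z))\qquad\text{a.s. on }A_0.
\end{equation}
For $s\in[t-h,t]$, condition (A2) and \eqref{eq:moments} give
\[
 \|b_j(s,\Pi X_s)-b_j(s,\Pi X_{t-h})\|\lesssim h^{\chi_j\gamma},\qquad
 \|\sigma(s,\Pi X_s)-\sigma(s,\Pi X_{t-h})\|\lesssim h^{\chi_\sigma\gamma}.
\]
When $\chi_j=0$, this only uses that $b$ is bounded on $[0,t]\times D$. Minkowski's
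inequality, the It\^o isometry, \eqref{eq:drift} and Lemma~\ref{lem:shift} now
yield
\begin{align}
 \|U^h_j-U^0_j\|&\lesssim h^{\chi_j\gamma}\|k^b_j\|_{1,h}
 +h^{\chi_\sigma\gamma}v_j(h)\lesssim h^\varepsilon v_j(h),\label{eq:errU}\\
 \|V^h-V^0-c_h(U^h_1-U^0_1)\|&\lesssim h^{\chi_1\gamma}\|\ell^b_h\|_{1,h}
 +h^{\chi_\sigma\gamma}v_0(h)=o(v_0(h)).\notag
\end{align}
In terms of the normalization
\[
 N_h(u,y)=\Big(\frac{y-c_hu_1}{v_0(h)},\frac{u_1}{v_1(h)},\dots,
 \frac{u_d}{v_d(h)}\Big),
\]
this says that $\|N_h(U^h,V^h)-N_h(U^0,V^0)\|\to0$.

From now on, $h$ runs through the sequence of Step~1. Given $\F_{t-h}$, the vector
$N_h(U^h,V^h)$ is Gaussian. For $\eta\in\R^{d+1}$ and $q=\sum_{j=0}^d\eta_jq_j$,
the conditional variance of $\eta\cdot N_h(U^h,V^h)$ equals
\begin{equation}\label{eq:var}
 \int_0^h|\sigma(t-r,\Pi X_{t-h})^\intercal q(r)|^2\dd r
 \ge\kappa\int_0^h|q(r)|^2\,\1_J(t-r)\dd r
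 \ge\kappa\,(1-\rho_h(t))\,|\eta|^2\ge\frac\kappa2|\eta|^2 .
\end{equation}
Subtract from $V^h$ its conditional expectation given $\F_{t-h}$ and $U^h$, and
divide by the conditional standard deviation. This gives a variable
\[
 \xi_h=L_h\big(N_h(U^h,V^h)\big)
\]
which is standard normal and independent of $(\F_{t-h},U^h)$. Here $L_h$ is an
affine function with $\F_{t-h}$-measurable coefficients. By \eqref{eq:var}, its
gradient has length at most $\sqrt{2/\kappa}$. Therefore
\begin{equation}\label{eq:close}
 R_h:=L_h\big(N_h(U^0,V^0)\big)\quad\text{satisfies}\quad\|R_h-\xi_h\|\to0 .
\end{equation}

\medskip\noindent\textit{Step 3. Summation over dyadic scales.}
We claim that every $\F_{t-h}\otimes\mathcal B(\R^d)$-measurable function
$\varphi:\Omega\times\R^d\to[-1,1]$ satisfies
\begin{equation}\label{eq:key}
 \big|\E[\xi_h\,\varphi(U^0)]\big|\lesssim h^\varepsilon .
\end{equation}
Let $0<\delta\le h/2$. Each of $\xi_h$, $U^\delta$ and $U^{2\delta}$ is an
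$\F_{t-\delta}$-measurable term plus an integral of an $\F_{t-\delta}$-measurable
function against $B$ over $[t-\delta,t]$. So they are jointly Gaussian given
$\F_{t-\delta}$. Since $t$ is a density point of $J$ and $h$ is small, we have
$t-r\in J$ for at least half of the $r\in[\delta/2,\delta]$. By
\eqref{eq:elliptic} and regular variation,
\[
 \Cov(U^\delta\mid\F_{t-\delta})
 \ge\kappa\diag\Big(\int_0^\delta k^\sigma_j(r)^2\,\1_J(t-r)\dd r\Big)_{j}
 \gtrsim\diag\big(v_j(\delta)^2\big)_j .
\]
Moreover, \eqref{eq:errU} and $v_j(2\delta)\asymp v_j(\delta)$ give
$\|U^\delta_j-U^{2\delta}_j\|\lesssim\delta^\varepsilon v_j(\delta)$. Apply
Lemma~\ref{lem:gauss} conditionally on $\F_{t-\delta}$, take expectations, and use
the Cauchy--Schwarz inequality. This yields
\[
 \big|\E\big[\xi_h\,(\varphi(U^\delta)-\varphi(U^{2\delta}))\big]\big|
 \lesssim\delta^\varepsilon .
\]
Sum over $\delta=2^{-n}h$, $n\ge1$. We have $\E[\xi_h\varphi(U^h)]=0$ by
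independence, and $U^\delta\to U^0$ in $L^2(\Omega)$. This proves \eqref{eq:key}
when $\varphi$ is continuous in its second argument. Such functions are dense in
$L^2$ of the law of $(\omega,U^0)$ on $\F_{t-h}\otimes\mathcal B(\R^d)$, and they
can be truncated at $\pm1$. Hence \eqref{eq:key} holds in general.

\medskip\noindent\textit{Step 4. Conclusion.}
Suppose that $G^1_t(z)=f(X_t)$ a.s.\ for a Borel function $f$, and take
\[
 \varphi(u)=\1_{A_h}\,\sgn L_h\big(N_h(u,f(u))\big).
\]
By \eqref{eq:local}, $\varphi(U^0)=\sgn R_h$ on $A_0$. Since
$x\sgn y\ge|x|-2|x-y|$ for all real $x,y$, we get
\[
 \xi_h\,\varphi(U^0)\ge|\xi_h|\,\1_{A_h}-2|\xi_h|\,\1_{A_h\setminus A_0}
 -2|R_h-\xi_h| .
\]
As $\xi_h$ is independent of $A_h$, it follows from \eqref{eq:close} that
\[
 \E[\xi_h\,\varphi(U^0)]\ge\sqrt{2/\pi}\;\P[A_h]-2\,\P[A_h\setminus A_0]^{1/2}
 -2\|R_h-\xi_h\|\longrightarrow\sqrt{2/\pi}\;\P[A_0]>0 .
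\]
This contradicts \eqref{eq:key} and proves the theorem.\qed

\begin{remark}
For deterministic $g$, the process $X$ is not even Markov in its own filtration
$(\F^X_t)$. To see this, let $M=\int_0^\cdot\sigma(s,X_s)\dd B_s$. The functions
$\psi\in L^2(0,t)$ for which $\int_0^t\psi\dd M^j$ is $\F^X_t$-measurable, up to
null sets, form a closed subspace. By \eqref{eq:sve}, it contains
$k^\sigma_j(u-\cdot)\1_{(0,u)}$ for all $u\le t$. Titchmarsh's theorem \cite{T}
states that $k*\psi=0$ on $(0,t)$ forces $\psi=0$ on $(0,t)$, unless $k$ vanishes
a.e.\ near $0$. So this subspace is all of $L^2(0,t)$, and $G_t(z)$ is
$\F^X_t$-measurable. Thus \eqref{eq:curve} and Lemma~\ref{lem:curve} hold for
$(\F^X_t)$, and the Markov property was used nowhere else.
\end{remark}

\section{Application to the theorems of Friesen, Gerhold and Wiedermann}
\label{sec:appl}

Throughout, the nondegeneracy hypothesis of \cite{FGW} is read as explained after
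Corollary~\ref{cor:scalar}. When $g$ is random, we include $g$ in the filtration.
The proof of \cite[Theorem 4.5]{FGW} does the same implicitly, since it uses that
the lift is adapted.

\subsection{Regularly varying kernels}

The kernels in Theorems 1.1, 1.2, 5.6 and 5.9 of \cite{FGW} are diagonal, $C^1$
and regularly varying, with $H^a_j\in(0,1)$. Their derivatives are monotone near
$0$ and hence do not change sign close to $0$. So (A1) holds, and (A2) is assumed.
The initial curve is either constant, or $g(1)$ and
$(\int_0^\infty|g'(x)|^2(1\wedge x^{\eta_g})\dd x)^{1/2}$ lie in $L^2(\Omega)$ for
some $\eta_g\in[0,1)$ with $\eta_g>1-2H_{\min}$, where $H_{\min}=\min_{a,j}H_j^a$.
In the latter case, the Cauchy--Schwarz inequality gives the bound on $g$ in (A3)
with $\gamma=(1-\eta_g)/2$.

\begin{itemize}
\item In Theorems 1.1 and 5.6, $K^b=K^\sigma$, so \eqref{eq:balance} is automatic.
Some derivative of one entry is the Laplace transform of a measure with infinite
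support. By uniqueness of Laplace transforms, that entry is not an exponential, and
case (i) applies.
\item Theorem 1.2 assumes $|H^b-H^\sigma|<\frac12$ and $H^\sigma\ne\frac12$, so
case (ii) applies. Its scaling bound and its further balance condition are not
needed.
\item Theorem 5.9 assumes $H^\sigma_i\ne\frac12$ for some $i$, which is case (ii).
Its balance condition implies
$H^\sigma_j<H^b_j+\frac12+\chi_j\overline\gamma$, where
$\overline\gamma=(1-\eta_g)/2$, or $\overline\gamma=H_{\min}$ for constant $g$.
This gives \eqref{eq:balance} for $\gamma$ equal or close to $\overline\gamma$,
unless $H_{\min}>\frac12$, in which case \eqref{eq:balance} is automatic. For
diagonal $\sigma$, the statement in \cite{FGW} displays the balance condition only
for $j=i$. Its proof applies \cite[Theorem 2.7]{FGW}, which requires the condition
for every $j$, and we require the same.
\end{itemize}

\subsection{The abstract criterion and the dimension of the lift}

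The remaining statements concern a lift $\mathcal X$ with semigroup $S$ and
projection $\Xi$. By its construction in \cite{FGW}, $\Xi S(z)\mathcal X_t=G_t(z)$.

\begin{proposition}\label{prop:abstract}
In the setting of Lemma~\ref{lem:curve}, let $Z$ be a limit in probability of
affine combinations of the variables $G^j_t(z)$, $z\ge0$. If the law of $(X_t,Z)$
is not singular with respect to Lebesgue measure, then $X$ is not Markov.
\end{proposition}

\begin{proof}
If $X$ were Markov, Lemma~\ref{lem:curve} would give $Z=f(X_t)$ a.s.\ for a Borel
function $f$. The graph of $f$ is a Lebesgue null set.
\end{proof}

An admissible perturbation in \cite{FGW} is, by definition, an iterated limit of
such combinations, with initial terms converging almost surely and kernels
converging in $L^2(0,t)$. By the It\^o isometry, it is a variable $Z$ as above. So
Proposition~\ref{prop:abstract} contains the criteria
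\cite[Theorems 4.5 and 4.14]{FGW}, in which absolute continuity is a hypothesis.

Finally, \cite[Theorem 5.9]{FGW} adds that the lift is infinite-dimensional. Since
the $G^i_t(z)$ are linear functionals of $\mathcal X_t$, this follows from the next
statement.

\begin{proposition}
Assume case (ii) of Theorem~\ref{thm:main} with $H^\sigma_i<1$, and choose $t$ as
in Step~1. Then the variables $G^i_t(z)$, $z>0$, span an infinite-dimensional
subspace of $L^2(\Omega)$.
\end{proposition}

\begin{proof}
Let $i=1$ and fix $n\ge1$. For a unit vector $\theta\in\R^n$, let
$W=\sum_{l=1}^n\theta_lG^1_t(lh)$, and define $W^h$ and $W^0$ as in Step~2. The
following estimates are uniform in $\theta$. As in \eqref{eq:errU}, now with
\eqref{eq:drift} at $(n+1)h$, we have $\|W^h-W^0\|\lesssim h^\varepsilon v_1(h)$.

The functions $k^\sigma_1(h(u+l))/k_1^\sigma(h)$ converge uniformly in $u\in[0,1]$
to $(u+l)^{H^\sigma_1-1/2}$. These limits are linearly independent, since their
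analytic continuations are singular at distinct points. As $t$ is a density point
of $J$, the conditionally Gaussian variable $W^h$ has conditional variance
$\gtrsim v_1(h)^2$. Hence
\[
 \P[W^0=0]\le\P\big[|W^h|\le h^{\varepsilon/2}v_1(h)\big]
 +\P\big[|W^h-W^0|>h^{\varepsilon/2}v_1(h)\big]\lesssim h^{\varepsilon/2}.
\]
For small $h$ this is less than $\P[A_0]$. Since $W=W^0$ on $A_0$, the variables
$G^1_t(h),\dots,G^1_t(nh)$ are linearly independent.
\end{proof}

\begin{appendices}
\section{Moment and increment bounds}

The first bound below is standard; compare \cite[Lemma 3.1]{ALP}.

\begin{lemma}\label{lem:moments}
The first bound in \eqref{eq:moments} holds under the assumptions on
$K^a,b,\sigma,g$ in Lemma~\ref{lem:curve}. The second holds under (A1)--(A3).
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t:|X_t|\ge n\}$ and $f_n(t)=\E[|X_t|^2\1_{\{t<\tau_n\}}]\le n^2$.
On $\{t<\tau_n\}$, we may insert $\1_{\{s<\tau_n\}}$ into both integrals in
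\eqref{eq:sve}. With $\psi=|K^b|^2+|K^\sigma|^2$, this gives
$f_n\le C+C\,\psi*f_n$ on $[0,T]$. Choose $\beta$ with
$C\int_0^Te^{-\beta r}\psi(r)\dd r\le\frac12$. Then
$\sup_{t\le T}e^{-\beta t}f_n(t)\le2C$, and the first bound follows as
$n\to\infty$.

By this bound, the Cauchy--Schwarz inequality and the It\^o isometry, the second
bound reduces to
\[
 \int_0^hk(r)^2\dd r+\int_0^T|k(r+h)-k(r)|^2\dd r\lesssim h^{2\gamma}
\]
for small $h$ and each entry $k=k^a_j$. The first integral is covered by
\eqref{eq:rv}. For the second, let $k$ be monotone and of one sign on $(0,2r_0]$.
For $r,h\le r_0$ we have $|k(r+h)-k(r)|^2\le|k(r+h)^2-k(r)^2|$, and the difference
of squares has a fixed sign. So the integral over $(0,r_0)$ is at most
\[
 \Big|\int_{r_0}^{r_0+h}k(r)^2\dd r-\int_0^hk(r)^2\dd r\Big|
 \lesssim h+h^{2\gamma}\lesssim h^{2\gamma}.
\]
On $[r_0,T+r_0]$ the function $k$ is Lipschitz, so the rest of the integral is
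$O(h^2)$.
\end{proof}
\end{appendices}

\end{document}
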